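\documentstyle[pre,aps]{revtex}

\begin{document}

\title{The Maximal Range of Apparent Fractality \\ in Correlated Distributions of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Randomly placed spheres are known to imitate a fractal over one to two decades. Here the largest possible range of such imitation is determined for all stationary distributions of convex particles, in any dimension and with arbitrary sizes, shapes, orientations and correlations. Clustering is measured by an index that never exceeds the variance-to-mean ratio of the number of particles in a box. For every non-integer dimension $D$, every tolerance and every bound $S\ge1$ on this index, the maximal box-counting range is found exactly, and ensembles approaching it are constructed. It grows as $(\log_{10}S)/\delta$ decades, where $\delta$ is the fractional part of $D$. For spheres with any distribution of radii the corresponding law is $(\log_{10}S)/D$. Both coefficients remain optimal when $S$ bounds the variance-to-mean ratio itself. Equilibrium mixtures of impenetrable spheres obey the sphere bound with $S=1$, at every density and without approximation. For $S=1$ and dimensions in the middle of the allowed interval, the limits lie at about one to two decades.
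\end{abstract}

\pacs{64.60.Ak, 05.40.+j}

\section{Introduction}

Experimental fractals are usually identified from a power law of rather limited extent. A survey of 96 reports found scaling ranges centered around 1.3 decades \cite{survey}. Hamburger, Biham and Avnir \cite{HBA} showed that a range of this size requires no scale-free mechanism. Spheres placed at random at low coverage already produce it, under both box-counting (BC) and Minkowski-sausage (MS) analysis. They estimated the range from the cut-offs and by regression on explicit curves, and found that several size distributions change it little. Impenetrable spheres were treated exactly on the line and approximately in two and three dimensions. The analysis was later extended to penetrable rods in the plane and to randomly placed Cantor sets \cite{rods}. Other work has concentrated on locating the cut-offs and on correcting the bias of estimated dimensions \cite{Berntson,Koo}.

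These studies treat particular models. They leave open whether another choice of particles, or a different kind of weak correlation, could give a much longer range. They also do not say how much correlation a long range requires. In this paper we answer both questions by optimizing over all stationary distributions of convex particles.

The central result is Eq.~(\ref{eq:Lambda}). It gives the exact maximal ratio of the cut-offs in terms of the dimension $D$, the tolerance of the fit and a clustering index. Asymptotically, each additional decade requires this index to grow by a factor $10^{\delta}$, where $\delta$ is the fractional part of $D$. The integer part of $D$ can be supplied by the shape of the particles. For spheres the factor is $10^D$. The results are proved analytically, and the numbers quoted are evaluations of the resulting formulas.

Two of the ingredients are known. One is the decomposition of a dilated union of convex bodies along normal rays, developed for contact distributions by Hug and Last \cite{HugLast} and going back to the work of Kneser and Stach\'o on parallel sets \cite{Kneser}. The other is the second-moment comparison that also underlies the inequality between the correlation and box dimensions \cite{HP}. What is new, to our knowledge, is the inequality among three scales obtained from the first ingredient, the solution of the extremal problem, and the bounds for spheres.

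The paper is organized as follows. Section \ref{model} introduces the model and derives the upper bound. In Section \ref{extremal} the bound is shown to be optimal. Polydispersed spheres are treated in Section \ref{poly} and impenetrable spheres in Section \ref{hard}. Section \ref{conclusions} contains the conclusions.

\section{The Model of Correlated Convex Particles}
\label{model}

\subsection{The Model}

Consider a stationary (translation invariant) random collection of compact convex sets in $n$-dimensional space, with number density $\rho$. We call these sets particles. They may overlap, and they may be of lower dimension, like needles or plates. Their positions, sizes, shapes and orientations may depend on one another in any way.

The collection is examined with a probe $rC$ centered at the origin, where $C$ is the unit cube for BC and the unit ball for MS. Let $\nu(r)$ be the number of particles that meet the probe, and put
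\begin{equation}
p(r)={\rm Pr}[\nu(r)\ge1],\qquad \mu(r)=\langle\nu(r)\rangle .
\end{equation}
We assume that $\mu$ is finite. For BC, the expected number of occupied boxes per unit volume is $p(r)/r^n$. For MS, $p(r)$ is the volume fraction of the sausage. In both cases a dimension $D$ corresponds to $p\propto r^s$, where $s=n-D$.

We say that the ensemble has {\em apparent dimension $D$ on $[r_0,r_1]$ with tolerance $\epsilon\ge0$} if, for some $A>0$,
\begin{equation}
A r^s\le p(r)\le e^{\epsilon}A r^s,\qquad r_0\le r\le r_1 .
\label{eq:band}
\end{equation}
The log-log plot then lies in a straight band of height $\epsilon$, in natural logarithms. For example, $\epsilon=0.02$ allows deviations of $\pm1\%$. The range of linearity is $\Delta=\log_{10}(r_1/r_0)$. No assumption is made about the position of the cut-offs.

\subsection{Measuring the Correlations}
\label{index}

Separating empty probes from occupied ones gives
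\begin{equation}
{\rm Var}\,\nu=p\,{\rm Var}(\nu\,|\,\nu\ge1)+\mu^2\,\frac{1-p}{p}.
\end{equation}
We define the {\em clustering index} $\sigma$ from the second term, so that it is bounded by the variance-to-mean ratio $F$:
\begin{equation}
\sigma(r)\equiv\mu(r)\,\frac{1-p(r)}{p(r)}\ \le\ F(r)\equiv\frac{{\rm Var}\,\nu(r)}{\mu(r)} .
\label{eq:sigma}
\end{equation}
It is the mean number of particles in an occupied box, multiplied by the fraction of empty boxes.

For independently placed particles, as in the thermodynamic limit of the penetrable models of Ref.~\cite{HBA}, $\nu$ is Poisson distributed and $F=1$. More generally, suppose that shapes are attached independently to a set of centers whose structure factor nowhere exceeds $S\ge1$. Let $f(x)$ be the probability that a particle centered at $x$ meets the probe. Conditioning on the centers and using Parseval's identity,
\begin{equation}
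{\rm Var}\,\nu\le\rho\int f(1-f)\,dx+S\rho\int f^2\,dx\le S\mu .
\end{equation}
Hence $\sigma\le F\le S$ at all scales.

\subsection{A Relation among Three Scales}

\subsubsection{A Finite Sample}

Take particles $K_1,\dots,K_M$ with union $U$, and let
\begin{equation}
V(r)={\rm vol}(U+rC),\qquad W(r)=\sum_i{\rm vol}(K_i+rC),
\end{equation}
where $+$ denotes Minkowski addition. Let $0<r_0<r$ and $r'=\alpha r_0+(1-\alpha)r$, with $0<\alpha<1$. We will show that for every integer $k\ge0$,
\begin{equation}
\frac{V(r')}{r'^{\,k}}\le\alpha\,\frac{V(r_0)}{r_0^k}+(1-\alpha)\,\frac{W(r)}{r^k}.
\label{eq:three}
\end{equation}

It suffices to treat smooth bodies of positive curvature. Indeed, for any $h>0$ there are such bodies with $K_i\subset K_i'\subset K_i+hC$ and $C\subset C'\subset(1+h)C$ \cite{Schneider}. Then
\[
K_i+rC\ \subset\ K_i'+rC'\ \subset\ K_i+(r+h+rh)C ,
\]
and all the volumes in Eq.~(\ref{eq:three}) converge as $h\to0$.

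Let $x_i(\omega)$ and $x_C(\omega)$ be the boundary points of $K_i$ and $C$ with outer unit normal $\omega$. Each point outside $K_i$ can be written uniquely as
\begin{equation}
x=x_i(\omega)+t\,x_C(\omega),\qquad t=d_i(x)\equiv\min\{t'\ge0:\ x\in K_i+t'C\}.
\end{equation}
In these coordinates the volume element is $h_C(\omega)\det[H_i(\omega)+tH_C(\omega)]\,d\omega\,dt$. Here $h_C>0$ is the support function of $C$, and $H_i$, $H_C$ are the positive definite $(n-1)\times(n-1)$ matrices of radii of curvature \cite{Schneider}. Simultaneous diagonalization shows that the determinant is a polynomial in $t$ with non-negative coefficients. (For $n=1$ it equals 1.) Integration along the ray up to $t$ therefore gives $\sum_{j=1}^n c_{ij}(\omega)t^j\,d\omega$, with $c_{ij}\ge0$.

Now assign each point outside $U$ to the particle that minimizes $d_i$, breaking ties by the smallest index. Moving back along a ray of $K_i$ from $t$ to $t'$ lowers $d_i$ by exactly $t-t'$, and lowers every other $d_l$ by at most this amount. The part of the ray assigned to $K_i$ is thus an initial segment, ending at some $\tau_i(\omega)\in[0,\infty]$. Consequently
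\begin{eqnarray}
V(r)&=&{\rm vol}(U)+\sum_i\sum_{j=1}^n\int c_{ij}(\omega)\,[\min(r,\tau_i(\omega))]^j\,d\omega ,
\label{eq:Vrays}\\
W(r)&=&\sum_i{\rm vol}(K_i)+\sum_i\sum_{j=1}^n\int c_{ij}(\omega)\,r^j\,d\omega .
\label{eq:Wrays}
\end{eqnarray}

Equation~(\ref{eq:three}) can now be checked term by term. For the constant terms it follows from ${\rm vol}(U)\le\sum_i{\rm vol}(K_i)$ and the convexity of $r^{-k}$. For the others, put $y(r)=[\min(r,\tau)]^j/r^k$. We need
\begin{equation}
y(r')\le\alpha\,y(r_0)+(1-\alpha)\,r^{j-k}.
\end{equation}
If $\tau\ge r_0$, then $y(r_0)=r_0^{j-k}$ and $y(r')\le r'^{\,j-k}$. The inequality holds because {\em every integer power of $r$ is convex}. If $\tau<r_0$, then $y$ is a multiple of the convex function $r^{-k}$ on the whole interval, and $y(r)\le r^{j-k}$. The inequality holds again, and Eq.~(\ref{eq:three}) is proved.

\subsubsection{The Stationary Ensemble}
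\label{limit}

Apply Eq.~(\ref{eq:three}) to the particles whose centroids lie in a cube of side $L$. By stationarity $\langle W(r)\rangle=L^n\mu(r)$. To evaluate $\langle V(r)\rangle$, let $p_b$ be the probability that the probe meets a particle of diameter at most $b$, and let $\mu_{>b}$ be the contribution of the larger particles to $\mu$. With $b'=b+r\,{\rm diam}\,C$ and $L>2b'$,
\begin{equation}
(L-2b')^n\,p_b(r)\le\langle V(r)\rangle\le(L+2b')^n\,p(r)+L^n\mu_{>b}(r).
\end{equation}
Letting $L\to\infty$ and then $b\to\infty$ gives $\langle V(r)\rangle/L^n\to p(r)$. Hence
\begin{equation}
\frac{p(r')}{r'^{\,k}}\le\alpha\,\frac{p(r_0)}{r_0^k}+(1-\alpha)\,\frac{\mu(r)}{r^k}.
\label{eq:threep}
\end{equation}

\subsection{Cut-offs and Range of Linearity}
\label{range}

Let $0<D<n$ be a non-integer, and write
\begin{equation}
\delta=D-\lfloor D\rfloor,\qquad \phi=1-\delta,\qquad k=n-1-\lfloor D\rfloor ,
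\end{equation}
so that $s=k+\phi$. We use the function
\begin{equation}
\psi(t)=\phi\,t^{\delta}+\delta\,t^{-\phi}.
\label{eq:psi}
\end{equation}
The product $t^\phi\psi(t)=\delta+\phi t$ is the tangent to $t^\phi$ at $t=1$. The function $\psi$ decreases to $\psi(1)=1$ and then increases, and it is unbounded at both ends. Let $u\le1\le v$ be the roots of $\psi=e^\epsilon$.

\subsubsection{The Lower Cut-off}

Assume Eq.~(\ref{eq:band}) with $\epsilon>0$. Put $r_*=r_0/u$, and suppose that $r_*<r_1$. The function
\begin{equation}
T(r)=A\,r^\phi\,\psi(r/r_*)
\end{equation}
is a straight line. By Eq.~(\ref{eq:band}) and the choice of $u$,
\[
p(r_0)/r_0^k\le T(r_0),\qquad p(r_*)/r_*^k\ge T(r_*).
\]
For $r>r_*$, use Eq.~(\ref{eq:threep}) with $r'=r_*$. It gives $(1-\alpha)\mu(r)/r^k\ge T(r_*)-\alpha T(r_0)=(1-\alpha)T(r)$, that is,
\begin{equation}
\mu(r)\ge A\,r^s\,\psi(r/r_*),\qquad r\ge r_* .
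\label{eq:mu}
\end{equation}
(At $r=r_*$ this follows from $\mu\ge p$.) Zero tolerance implies every positive tolerance, so letting $\epsilon\to0$ shows that Eq.~(\ref{eq:mu}) also holds for $\epsilon=0$, with $r_*=r_0$.

Thus, under an exact power law, an occupied box meets on average at least $\psi(r/r_0)>\phi\,(r/r_0)^\delta$ particles. This conclusion is purely geometrical. It applies equally to a single finite sample, whose box count averaged over the position of the grid is $V(r)/r^n$.

\subsubsection{The Upper Cut-off}

Since $p(r_1)\le1$, we have $Ar^s\le(r/r_1)^s$. Combining Eqs.~(\ref{eq:band}), (\ref{eq:sigma}) and (\ref{eq:mu}), and writing $t=r/r_*$, we find for $r_*\le r\le r_1$
\begin{equation}
\sigma(r)\ge\psi(t)\left[e^{-\epsilon}-(t\,r_*/r_1)^s\right].
\label{eq:sigmalow}
\end{equation}
Suppose that $\sigma\le S$ on $[r_0,r_1]$, with $S\ge1$. Then the right-hand side is at most $S$ for all $t\ge1$, because it is negative when $r>r_1$. Solving for $r_1/r_*$ gives $r_1/r_0\le\Lambda$, where
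\begin{equation}
\Lambda=\frac1u\ \min_{t>1,\ \psi(t)>Se^\epsilon}\ t\left[\frac{e^\epsilon\,\psi(t)}{\psi(t)-Se^\epsilon}\right]^{1/s}.
\label{eq:Lambda}
\end{equation}
The minimum is attained, since the expression diverges at both ends of its domain. In the remaining case $r_1\le r_*$ the bound is immediate, because $\Lambda>1/u$. We have proved:

\medskip\noindent{\bf Result 1.} {\em Suppose that a stationary ensemble of convex particles has non-integer apparent dimension $D$ on $[r_0,r_1]$ with tolerance $\epsilon$, by BC or by MS. If $\sigma\le S$ on this interval, with $S\ge1$, then $\Delta\le\log_{10}\Lambda$. In particular this holds if $F\le S$.}\medskip

For a simpler form, choose $t$ in Eq.~(\ref{eq:Lambda}) so that $\phi t^\delta=Se^\epsilon(k+1)/s$, and use $\psi(t)>\phi t^\delta$ and $s+\delta=k+1$. In the other direction, $\psi(t)\le t^\delta$ for $t\ge1$, so every admissible $t$ exceeds $S^{1/\delta}$. Therefore
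\begin{equation}
\frac{\log_{10}S}{\delta}\le\log_{10}\Lambda\le\frac{\log_{10}S}{\delta}+\Delta_0 ,
\label{eq:simple}
\end{equation}
with
\begin{equation}
\Delta_0=\frac1\delta\log_{10}\frac{(k+1)e^\epsilon}{\phi s}+\frac1s\log_{10}\frac{(k+1)e^\epsilon}{\delta}+\log_{10}\frac1u .
\end{equation}

\section{Solution of the Extremal Problem}
\label{extremal}

We now show that for BC the constant $\Lambda$ cannot be lowered. Choose units in which $r_*=1$, so that $r_0=u$. Take $r_1<u\Lambda$, and put $A=r_1^{-s}$ and $\ell=r_1e^{-\epsilon/s}$. Every admissible $t$ in Eq.~(\ref{eq:Lambda}) exceeds $v$, so $u\Lambda>ve^{\epsilon/s}$. We may therefore take $r_1$ close enough to $u\Lambda$ that $\ell>v$. Shorter ranges follow by restricting the interval.

\subsection{The 1D Model}

Place rods of length $d=\delta/\phi$ on the line in a stationary sequence, separated by independent gaps $g$ with
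\begin{equation}
{\rm Pr}[g>r]=\left\{\begin{array}{ll}
1 & :\ r<v\\
e^\epsilon r^{-\delta} & :\ v\le r<\ell\\
0 & :\ r\ge\ell .
\end{array}\right.
\label{eq:gaps}
\end{equation}
This is a legitimate distribution, since $e^\epsilon=\psi(v)\le v^\delta$. From $d+v=e^\epsilon v^\phi/\phi$, the density of rods is
\[
\rho_1=\frac1{d+\langle g\rangle}=\phi\,e^{-\epsilon}\ell^{-\phi}.
\]
An interval of length $r$ meets on average $\mu_1=\rho_1(d+r)$ rods. It meets at least one with probability $p_1=\rho_1[d+\langle\min(g,r)\rangle]$. Explicitly,
\begin{equation}
\mu_1(r)=e^{-\epsilon}\psi(r)\,(r/\ell)^\phi,\qquad
p_1(r)=\left\{\begin{array}{ll}
\mu_1(r) & :\ r\le v\\
(r/\ell)^\phi & :\ v\le r\le\ell\\
1 & :\ r\ge\ell .
\end{array}\right.
\end{equation}

\subsection{Extension to $n$ Dimensions}

Use this sequence along the first axis. Along each of the next $k$ axes place a lattice of points with spacing $\ell$. Tile each of the remaining $\lfloor D\rfloor$ axes by closed intervals of length $L$. The lattices and tilings are given independent uniform shifts. The particles are all Cartesian products with one factor from each axis. They are identical rectangular blocks of dimension $\lfloor D\rfloor+1$, with disjoint relative interiors. The ensemble is stationary, and it is ergodic because each of the independent factors is.

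Both $p$ and $\mu$ factorize over the axes. For $r\le\ell$,
\begin{equation}
p(r)=(r/\ell)^k\,p_1(r),\qquad \mu(r)=A\,r^s\,\psi(r)\,\chi(r),
\end{equation}
where $\chi(r)=(1+r/L)^{\lfloor D\rfloor}$. There are three intervals to examine.

\begin{enumerate}
\item On $[u,v]$ we have $p=Ar^s\psi(r)$, with $1\le\psi\le e^\epsilon$. Here $\sigma/\chi=1-p<1\le S$.
\item On $[v,\ell]$ we have $p=e^\epsilon Ar^s$. Here $\sigma/\chi=\psi(r)[e^{-\epsilon}-(r/r_1)^s]$. This is less than $S$, trivially if $\psi(r)\le Se^\epsilon$, and otherwise because $r_1<u\Lambda$.
\item On $[\ell,r_1]$ we have $p=1$ and $Ar^s\le1\le e^\epsilon Ar^s$. Here $\sigma=0$.
\end{enumerate}

Equation~(\ref{eq:band}) holds on all three. The continuous function $\sigma/\chi$ does not depend on $L$ and is less than $S$ on the compact interval $[u,r_1]$. A sufficiently large $L$ therefore gives $\sigma\le S$ there.

\medskip\noindent{\bf Result 2.} {\em For every $n$, every non-integer $D\in(0,n)$, every $\epsilon\ge0$ and every $S\ge1$, the supremum of the BC range over all stationary ensembles of convex particles with $\sigma\le S$ between the cut-offs is exactly $\log_{10}\Lambda$. It is approached by ergodic ensembles of identical, non-overlapping particles.}

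\subsection{Independent Clusters}
\label{clusters}

The ensembles just constructed control $\sigma$, but their $F$ may be larger. To treat the stronger condition $F\le S$, place independent copies of a random cluster of $M$ particles at Poisson points of density $\rho_c$. Clusters in the form of Cantor sets were used in this way in Ref.~\cite{rods}.

The count $\nu$ is now a compound Poisson variable with jumps of at most $M$. Hence $F\le M$ at {\em all} scales. Also,
\begin{equation}
p(r)=1-\exp[-\rho_c\langle V(r)\rangle],
\label{eq:cluster}
\end{equation}
where $V$ refers to one cluster. As $\rho_c\to0$, the ratio $p/(\rho_c\langle V\rangle)$ tends to 1 uniformly on any bounded interval of scales. It is thus enough to make $\langle V\rangle$ follow a power law.

Take a chain of $M\ge2$ rods of length $\delta/\phi$, separated by independent gaps with
\begin{equation}
{\rm Pr}[g>r]=\frac{Mr^{-\delta}-1}{M-1},\qquad 1\le r\le M^{1/\delta}.
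\end{equation}
The mean length of the dilated chain is $M\delta/\phi+r+(M-1)\langle\min(g,r)\rangle$. This equals $M/\phi$ at $r=1$ and has derivative $Mr^{-\delta}$, so it is $Mr^\phi/\phi$ throughout the interval. Multiply each rod by a point along $k$ axes and by $[0,L]$ along the other $\lfloor D\rfloor$ axes. Then
\begin{equation}
\langle V(r)\rangle=\frac M\phi\,r^s\,(L+r)^{\lfloor D\rfloor},\qquad 1\le r\le M^{1/\delta}.
\end{equation}
For large $L$ and small $\rho_c$, any tolerance $\epsilon>0$ is met. Combining this with Eq.~(\ref{eq:simple}), the maximal BC range $\Delta_F$ under the condition $F\le S$ satisfies
\begin{equation}
\frac{\log_{10}\lfloor S\rfloor}{\delta}\le\Delta_F\le\frac{\log_{10}S}{\delta}+\Delta_0\qquad(\epsilon>0).
\end{equation}

\subsection{Results}

The case $S=1$ contains every model of independently placed convex particles, and every model with independent shapes whose structure factor does not exceed 1. For half-integer $D$ and $\epsilon=0$, the substitution $t=y^2$ gives
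\begin{equation}
\Lambda^s=\min_{y>1}\ \frac{y^{2s}\,(y^2+1)}{(y-1)^2}.
\end{equation}
For $n-D=1/2$, $3/2$ and $5/2$, the minimum lies at $y\approx3.383$, $1.792$ and $1.459$. The maximal ranges are $1.74$, $1.06$ and $0.80$ decades respectively. A tolerance of $\pm1\%$ raises the first of these to $1.95$.

Thus {\em no distribution of convex particles with at most Poissonian number fluctuations can follow a power law of half-integer dimension to within $\pm1\%$ for two decades}. (For the larger values of $s$ the bound is smaller, by Eq.~(\ref{eq:Lambda}).)

At fixed $S>1$ the maximal range diverges as $D$ approaches an integer from above. This is to be expected, since long needles and wide plates have integer dimensions over as many decades as one wishes.

\section{Polydispersed Spheres}
\label{poly}

Spheres cannot supply the integer part of the dimension, and a stronger bound results. In this section the radii have any distribution and may be correlated with the positions. The dimension $0<D<n$ may be an integer. We write $\gamma_n$ for the volume of the unit ball, $R$ for the radius of the probe, and $\theta=s/n$.

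\subsection{Minkowski Analysis}

Take $M$ spheres with centers $z_i$ and radii $a_i$. Assign each point $x$ of space to the sphere that minimizes $|x-z_i|-a_i$, again breaking ties by the smallest index. Moving from $x$ towards $z_i$ lowers this quantity at least as fast as it lowers the others. Each non-empty cell is therefore star-shaped about its center. Let $\tau_i(\omega)$ be its radial function, which we set to zero for an empty cell. Then
\begin{equation}
V(R)=\frac1n\sum_i\int[\min(a_i+R,\tau_i(\omega))]^n\,d\omega .
\end{equation}
So $V^{1/n}$ is an $L^n$ norm with respect to a measure of total mass $M\gamma_n$. When $R$ increases to $R'$, the function inside the norm increases by at most $R'-R$. The triangle inequality gives
\begin{equation}
V(R')^{1/n}\le V(R)^{1/n}+(M\gamma_n)^{1/n}(R'-R).
\end{equation}
Related reverse isoperimetric inequalities for parallel sets are given in Ref.~\cite{Jog}. Taking the $L^n$ norm over the ensemble, and then the limit of Sec.~\ref{limit}, we obtain
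\begin{equation}
p(R')^{1/n}\le p(R)^{1/n}+(\rho\gamma_n)^{1/n}(R'-R).
\label{eq:lip}
\end{equation}

Now assume Eq.~(\ref{eq:band}) on $[R_0,R_1]$. Then $p^{1/n}$ lies between $A^{1/n}R^\theta$ and $e^{\epsilon/n}A^{1/n}R^\theta$. Let $w\le1$ solve
\begin{equation}
\theta\,w^{1-\theta}+(1-\theta)\,w^{-\theta}=e^{\epsilon/n},
\label{eq:w}
\end{equation}
put $R_*=R_0/w$, and suppose that $R_*<R_1$. As in Sec.~\ref{range}, the tangent to $A^{1/n}R^\theta$ at $R_*$ is at least $p^{1/n}$ at $R_0$, and at most $p^{1/n}$ at $R_*$. By Eq.~(\ref{eq:lip}) its slope cannot exceed $(\rho\gamma_n)^{1/n}$. Hence
\begin{equation}
\rho\gamma_n\ge\theta^nA\,R_*^{-D}.
\label{eq:rho}
\end{equation}
The case $\epsilon=0$ again follows by a limit.

Since $\mu(R)\ge\rho\gamma_nR^n$, we may work with the smaller index
\begin{equation}
\sigma_0(R)\equiv\rho\gamma_nR^n\,\frac{1-p(R)}{p(R)}\le\sigma(R)\le F(R).
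\end{equation}
Equations~(\ref{eq:band}) and (\ref{eq:rho}) give, for $R_0\le R\le R_1$,
\begin{equation}
\sigma_0(R)\ge\theta^n\,(R/R_*)^D\left[e^{-\epsilon}-(R/R_1)^s\right].
\end{equation}
Suppose that $\sigma_0\le S$ on the interval, with $S\ge1$. Choose $R$ by $(R/R_1)^s=e^{-\epsilon}D/n$, so that the bracket equals $\theta e^{-\epsilon}$. If $R\ge R_*$, we conclude that $(R/R_*)^D\le Se^\epsilon/\theta^{n+1}$. If $R<R_*$, which includes the case $R_1\le R_*$, the same inequality is trivially true. This proves:

\medskip\noindent{\bf Result 3.} {\em For any stationary ensemble of spheres with $\sigma_0\le S$ between the cut-offs, where $S\ge1$, the MS range of apparent dimension $D$ with tolerance $\epsilon$ obeys}
\begin{equation}
\Delta\le\frac1D\log_{10}\frac{Se^\epsilon}{\theta^{n+1}}+\frac1{n-D}\log_{10}\frac{ne^\epsilon}{D}+\log_{10}\frac1w .
\label{eq:spheres}
\end{equation}

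\subsection{Box-counting Analysis}
\label{BCspheres}

A cube of side $r$ contains a ball of radius $r/2$ and is contained in one of radius $\sqrt n\,r/2$. Therefore
\begin{equation}
p_{BC}(2R/\sqrt n)\le p_{MS}(R)\le p_{BC}(2R).
\end{equation}
If $p_{BC}$ obeys Eq.~(\ref{eq:band}) on $[r_0,r_1]$, then $p_{MS}$ obeys it on $[\sqrt n\,r_0/2,\ r_1/2]$ with tolerance $\epsilon+(s/2)\ln n$. Suppose that $\sigma_0\le S$ on the latter interval. Equation~(\ref{eq:spheres}) then bounds the BC range as well, provided this tolerance is used in Eqs.~(\ref{eq:w}) and (\ref{eq:spheres}) and $\frac12\log_{10}n$ is added to the right-hand side. The coefficient of $\log_{10}S$ is unchanged.

\subsection{Optimality of the Coefficient}

We use the independent clusters of Sec.~\ref{clusters}, with the MS probe. Let $b=2^{-n/D}<1/2$. Let $G$ be the Cantor dust obtained by repeatedly replacing the unit cube by its $2^n$ corner cubes of side $b$, and let $V_G(R)$ be the volume of its sausage.

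For $R<R_c\equiv(1-2b)/2$, the sausages of the $2^n$ pieces are disjoint. Thus $V_G(R)=2^nb^nV_G(R/b)=b^sV_G(R/b)$, and the function $f(R)=R^{-s}V_G(R)$ is periodic in $\ln R$. We remove the oscillation by averaging over a period, as in the average Minkowski content \cite{Gatzouras}. Dilate $G$ by a random factor $\xi\in[1,1/b]$ with probability density proportional to $\xi^{-D-1}$. The mean sausage volume is proportional to
\[
R^s\int_1^{1/b}f(R/\xi)\,\frac{d\xi}{\xi},
\]
and so it is exactly $A'R^s$ for $R<R_c$, with $A'$ constant.

Now choose one point in each of the $M=2^{nJ}$ pieces of $\xi G$ of generation $J$. Center a sphere of radius $a=\sqrt n\,b^{J-1}=(\sqrt n/b)M^{-1/D}$ on each point. These spheres cover $\xi G$ and lie within distance $a$ of it. Therefore
\begin{equation}
A'R^s\le\langle V(R)\rangle\le A'(R+a)^s,\qquad R+a<R_c .
\end{equation}
Fix $\epsilon>0$ and take $J$ large. The two bounds differ by a factor of at most $e^{\epsilon/2}$ for $a/(e^{\epsilon/2s}-1)\le R\le R_c/2$. At small $\rho_c$, Eq.~(\ref{eq:cluster}) then gives tolerance $\epsilon$ on this interval.

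Taking the largest $M\le S$, we obtain equal spheres with $F\le S$ at all scales and
\begin{equation}
\Delta\ge\frac{\log_{10}S}{D}-c(n,D,\epsilon),
\end{equation}
where $c$ does not depend on $S$. The coefficient $1/D$ in Eq.~(\ref{eq:spheres}) is therefore optimal.

\subsection{Results}

For $S=1$ and $\epsilon=0$, Eq.~(\ref{eq:spheres}) gives the following limits, in decades.

\begin{center}
\begin{tabular}{c|ccc}
 & $D=n/4$ & $D=n/2$ & $D=3n/4$\\
\hline
$n=1$ & 1.80 & 1.81 & 2.11\\
$n=2$ & 1.15 & 1.20 & 1.45\\
$n=3$ & 0.93 & 1.00 & 1.24
\end{tabular}
\end{center}

They hold at every coverage and for every distribution of radii, including power-law distributions. The effect of particle shape appears when long ranges are sought. At $D=2.5$ in three dimensions, each further decade asymptotically requires $S$ to grow by a factor of about 3.2 for plates, but by a factor of about 316 for spheres.

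\section{The Impenetrable Spheres Case}
\label{hard}

\subsection{The Model}

Consider a translation invariant Gibbs state of hard spheres, in which $\zeta(da)$ is the activity of spheres with radius in $da$. There is no restriction on the density or on the phase. A crystal is included after averaging over translations. Let $q(R)=1-p(R)$ be the probability that a given ball of radius $R$ meets no sphere. This function is not known for $n>1$, and Ref.~\cite{HBA} had to approximate it. For the range of linearity an inequality is sufficient.

We use the Georgii--Nguyen--Zessin identity \cite{GNZ}, which extends Widom's insertion formula \cite{Widom}. Let $X$ be the configuration, and let $I(x,a,X)$ be 1 if a sphere of center $x$ and radius $a$ overlaps no sphere of $X$, and 0 otherwise. For any non-negative function $f$,
\begin{equation}
\Big\langle\sum_{(x,a)\in X}f\big(x,a,X\setminus(x,a)\big)\Big\rangle
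=\int\zeta(da)\int dx\,\big\langle f(x,a,X)\,I(x,a,X)\big\rangle .
\label{eq:GNZ}
\end{equation}
In particular, $\rho=\int q(a)\,\zeta(da)$.

\subsection{Derivation}

As in scaled-particle theory \cite{Reiss}, we single out the sphere nearest to the origin. Let $f=1$ if $|x|\le R$ and every other sphere $(x',a')$ has $|x'|-a'>|x|-a$, and let $f=0$ otherwise. At most one sphere has $f=1$, and if there is one it meets the probe. The left-hand side of Eq.~(\ref{eq:GNZ}) is therefore at most $p(R)$.

To estimate the right-hand side, fix $|x|\le R$ and distinguish two cases.

\begin{enumerate}
\item If $|x|<a$, the inserted sphere covers the origin. It is automatically the nearest sphere whenever $I=1$. Thus $\langle fI\rangle=q(a)$.
\item If $|x|\ge a$, then $fI=1$ provided that two balls are empty: the inserted sphere, and the ball of radius $|x|-a$ about the origin. These balls are tangent, and both lie inside the ball of radius $|x|$ centered at $ax/|x|$. By translation invariance, $\langle fI\rangle\ge q(|x|)\ge q(R)$.
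\end{enumerate}

In both cases $\langle fI\rangle\ge q(R)\,q(a)$. Integration over $x$ and $a$ gives $p(R)\ge\rho\gamma_nR^n\,q(R)$, or
\begin{equation}
q(R)\le\frac1{1+\rho\gamma_nR^n}.
\end{equation}
This is the statement that $\sigma_0(R)\le1$ for all $R$.

\subsection{Results}

\noindent{\bf Result 4.} {\em Every equilibrium mixture of impenetrable spheres, in any dimension and at any density, obeys Eq.~(\ref{eq:spheres}) with $S=1$.}\medskip

The table of Sec.~\ref{poly} thus applies to penetrable and impenetrable spheres alike, and Sec.~\ref{BCspheres} supplies the corresponding BC limits. For hard disks with $D=1$ and $\epsilon=0$, for example, the limits are $1.20$ decades for MS and about $2.2$ for BC. Polydispersivity and impenetrability, which Ref.~\cite{HBA} considered separately, may be present together.

\section{Conclusions}
\label{conclusions}

The range of one to two decades found in Ref.~\cite{HBA} reflects a general limitation. Convex particles without excess clustering, and hard spheres in equilibrium, cannot do substantially better at dimensions in the middle of the allowed interval. Longer ranges require clustering that grows exponentially with the number of decades. The growth per decade is $10^\delta$ for general convex particles and $10^D$ for spheres. Conversely, a measured range longer than Eq.~(\ref{eq:Lambda}) allows at $S=1$ gives a lower bound on the number fluctuations of the particles, which can be tested independently by counting or by scattering.

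The maximal range has been found exactly for BC under a bound on the clustering index. Under a bound on the variance-to-mean ratio, and for spheres, it has been found up to an additive constant independent of $S$. The best values of these constants remain open, as does the exact optimum for MS when $n>1$. Finally, linearity has been measured here by the largest deviation from a power law. We have not treated the regression coefficient used in Ref.~\cite{HBA}, which permits larger deviations over short parts of the range.

\end{document}
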